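\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\un}{\underline{n}}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\Hom}{Hom}

\title{Betti numbers of real nondegenerate tropical complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bertrand and Bihan, the Euler characteristic of a real
nondegenerate tropical complete intersection is the signature of a complex
complete intersection. We study the individual Betti numbers when the Newton
polytopes are dilated, in any dimension and codimension. To leading order,
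they are bounded by Hodge numbers over any field, and for every
$\theta\in[0,1]$ the Hodge polynomial evaluated at $uv=t$,
$u+v=\theta(1+t)$ occurs as the Poincar\'e polynomial of the real part.
This determines the asymptotic range of the total Betti number, which runs
from the absolute value of the signature to the sum of the Hodge numbers,
and that of each Betti number except the middle one. It also shows that, up
to Poincar\'e duality, the Euler characteristic is the only linear
combination of Betti numbers which is determined by the Newton polytopes.
\end{abstract}

\maketitle

\section*{Introduction}

Viro's combinatorial patchworking, extended to complete intersections by
Sturmfels~\cite{St}, builds a real algebraic variety from a subdivision of
polytopes and a distribution of signs. When the subdivision is primitive,
the result is homeomorphic to a real nondegenerate tropical complete
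intersection in the sense of Bertrand and Bihan~\cite{BB}. They proved that
its Euler characteristic is the mixed signature of a complex complete
intersection, whatever the subdivision and the signs. This had been shown by
Itenberg~\cite{It} for surfaces and by Bertrand~\cite{Be2} for
hypersurfaces, and Brugall\'e~\cite{Br} later extended it to a class of real
semi-stable degenerations. One would like to know how much more of the
homology is fixed by the Newton polytopes, and between which limits the rest
can vary.

Most later work concerns the upper limit. Itenberg and Viro~\cite{IV}
constructed asymptotically maximal projective hypersurfaces, and showed that
Hodge numbers are asymptotically sharp bounds for the Betti numbers of
primitively patchworked hypersurfaces. Bertrand~\cite{Be1} constructed
asymptotically maximal hypersurfaces and complete intersections in toric
varieties. Renaudineau and Shaw~\cite{RS} proved the exact Hodge bounds for
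hypersurfaces, with coefficients in $\Z/2\Z$. Their spectral sequence is
studied in~\cite{Ch}, and bounds in higher codimension are given
in~\cite{BLR,RRS,Pa}.

Here we find the lower limit to leading order and join it to the upper one
by an explicit family. Roughly speaking, the result for complete
intersections of dimension $m$ and large multidegree in a projective space
is as follows. For each $\theta\in[0,1]$ there is a real nondegenerate
tropical complete intersection $\R Y$ such that, up to terms of lower order,
\[
\sum_q b_q(\R Y)\,t^q=\sum_{p+q=m}h^{p,q}\,u^pv^q,
\qquad\text{where}\quad uv=t,\quad u+v=\theta(1+t).
\]
At $t=-1$ the right-hand side is the signature for every $\theta$, as
required by~\cite{BB}. For $\theta=1$ the Betti numbers are the Hodge
numbers. For $\theta=0$ the homology is concentrated in the middle degree,
and the absolute value of the signature is itself a Betti number. The
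precise statement, for general Newton polytopes, is Theorem~\ref{T:main}.
Its consequences for the range of the Betti numbers and for the relations
between them are Corollaries~\ref{C:range} and~\ref{C:relations}.

All these results are asymptotic, with a relative error of the order of the
inverse of the smallest degree. In particular they do not decide whether
maximal complete intersections exist in every multidegree.

The triangulation of Section~\ref{S:triang} is a variant of the layered
triangulation of~\cite{IV}. What is new is the choice of signs, and a
recursion which computes the Betti numbers of the resulting varieties, most
of which are far from maximal. The alternative in Lemma~\ref{L:bipyramid}
is a higher dimensional form of the twisted edges of Haas~\cite{Ha}. The
expansion of Section~\ref{S:Epol} goes back to Foata and
Sch\"utzenberger~\cite{FS} in the case of Eulerian polynomials. The upper
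bound of Section~\ref{S:upper} follows the count of critical points
in~\cite{IS,IV}, which we carry out with half-open mixed cells as
in~\cite{JS}.

\section{Combinatorial patchworking}\label{S:patch}

Let $1\le k<n$ and $m=n-k$. Let $\Delta_1,\dots,\Delta_k\subset\R^n$ be
lattice polytopes of dimension $n$, with Minkowski sum $\Delta$. For a
lattice polytope $\sigma$, denote by $M(\sigma)$ the lattice of integer
vectors parallel to $\sigma$.

We call a convex mixed subdivision of $\Delta$ \emph{primitive} if the
corresponding subdivision of the Cayley polytope of
$\Delta_1,\dots,\Delta_k$ is a primitive triangulation. This means that in
each $n$-dimensional cell $\sigma=\sigma_1+\dots+\sigma_k$ the summands are
primitive simplices and
\begin{equation}\label{E:direct}
M(\sigma_1)\oplus\dots\oplus M(\sigma_k)=\Z^n .
\end{equation}
These are the subdivisions dual to nondegenerate tropical complete
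intersections \cite[Section~5]{BB}. The \emph{type} of a cell is
$(\dim\sigma_1,\dots,\dim\sigma_k)$. A cell of any dimension is \emph{full}
if none of its summands is a point. By comparing volumes, the number of
$n$-cells of type $\un=(n_1,\dots,n_k)$ is the mixed volume
$MV(\un)=MV_n(\Delta_1,\dots,\Delta_k;\un)$. Here $\Delta_i$ is repeated
$n_i$ times, and the normalization is that of Bernstein's theorem.

Choose sign distributions $\delta_i:\Delta_i\cap\Z^n\to\{\pm1\}$. Identify
the orthants of $(\R^*)^n$ with the characters
$\epsilon\in\Hom(\Z^n,\{\pm1\})$. For a simplex $\sigma_i$ of the
triangulation of $\Delta_i$, let $H_\epsilon(\sigma_i)$ be the zero set of
the affine function on $\sigma_i$ which equals $\delta_i\epsilon$ at the
vertices. Define a compact polyhedron $Y_\epsilon\subset\Delta$ by
\begin{equation}\label{E:Yeps}
Y_\epsilon\cap\sigma=H_\epsilon(\sigma_1)+\dots+H_\epsilon(\sigma_k).
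\end{equation}
Its intersection with the relative interior of a cell $\sigma$ is an open
cell or is empty, and it is empty unless $\sigma$ is full.

\begin{thm}[\cite{St}, {\cite[Sections~2 and~6]{BB}}]\label{T:patch}
The real nondegenerate tropical complete intersection $\R Y\subset(\R^*)^n$
given by these data is homeomorphic to the disjoint union over $\epsilon$ of
the sets $Y_\epsilon\setminus\partial\Delta$. Its closure $\overline{\R Y}$
in the real toric variety of $\Delta$ is obtained from the disjoint union of
the $Y_\epsilon$ by identifying copies of cells contained in
$\partial\Delta$. Both are homeomorphic to the corresponding real parts of a
real algebraic complete intersection with Newton polytopes
$\Delta_1,\dots,\Delta_k$.
\end{thm}

Fix a field of coefficients. We write $b_q(X)$ for the dimension of the
$q$-th Borel--Moore homology group of $X$, and
$P(X;t)=\sum_q b_q(X)t^q$. For compact $X$ these are the usual Betti
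numbers. For the orientable manifold $\R Y$ they are the usual Betti numbers
in reverse order.

From now on the polytopes $\Delta_i$ are fixed, and we consider the Newton
polytopes $d_1\Delta_1,\dots,d_k\Delta_k$ for a vector
$\ud=(d_1,\dots,d_k)$ of positive integers. Their sum is denoted by
$\Delta(\ud)$. Sums over $\un$ are taken over all vectors of $k$ positive
integers with sum $n$. Set
\[
\ud^{\,\un}=d_1^{n_1}\cdots d_k^{n_k},\qquad
\rho=\frac1{\min_i d_i}\sum_{\un}\ud^{\,\un}.
\]
If all the $d_i$ are equal to $d$, then $\rho$ is a constant multiple of
$d^{n-1}$. Constants in the symbol $O$ depend only on
$\Delta_1,\dots,\Delta_k$, and estimates of polynomials are meant
coefficientwise. Every monomial in $\ud$ which is divisible by
$d_1\cdots d_k$ and has degree less than $n$ is at most $\rho$.

\begin{lemma}\label{L:boundary}
Consider a primitive mixed subdivision of $\Delta(\ud)$ with sign
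distributions, and let $B$ be a union of proper faces of $\Delta(\ud)$. Then
\[
P(\R Y;t)=P(\overline{\R Y};t)+O(\rho)
=\sum_\epsilon P(Y_\epsilon\setminus B;t)+O(\rho).
\]
\end{lemma}

\begin{proof}
A full cell contained in $\partial\Delta(\ud)$ is a face of a full
$(n-1)$-cell contained in a facet. The number of $(n-1)$-cells of a given
type in a facet is a mixed volume of faces of the $d_i\Delta_i$. It is
therefore a constant times a monomial of degree $n-1$ in $\ud$, and this
monomial is divisible by $d_1\cdots d_k$ if the cells are full. So the
boundary contains $O(\rho)$ full cells. By Theorem~\ref{T:patch}, each of
the spaces under consideration contains $\R Y$ as an open subset whose
complement consists of $O(\rho)$ open cells. The lemma follows from the long
exact sequence of Borel--Moore homology.
\end{proof}

We shall use the following fact twice. The number of cells of a finite
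complex $K$ is denoted by $|K|$.

\begin{lemma}\label{L:additive}
Let a finite cell complex $K$ be the union of subcomplexes $K_j$, and let
$L$ be a subcomplex containing all their pairwise intersections. Then
\[
\Big|\,b_q(K)-\sum_j b_q(K_j)\Big|\le |L|+\sum_j|K_j\cap L|.
\]
\end{lemma}

\begin{proof}
We have $H_q(K,L)=\bigoplus_jH_q(K_j,K_j\cap L)$. Apply the exact sequences
of these pairs.
\end{proof}

\section{E-polynomials and mixed volumes}\label{S:Epol}

Let $A(x)=\sum_{j\ge1}a_j(\alpha,\beta)x^j$ be the formal solution of
\begin{equation}\label{E:ode}
A'=1+\alpha A+\beta A^2,\qquad A(0)=0.
\end{equation}
Equivalently, $a_1=1$ and, for $j\ge2$,
\begin{equation}\label{E:rec}
j\,a_j=\alpha\,a_{j-1}+\beta\sum_{i=1}^{j-2}a_i\,a_{j-1-i}.
\end{equation}
For instance,
\[
a_2=\frac{\alpha}{2},\qquad a_3=\frac{\alpha^2+2\beta}{6},\qquad
a_4=\frac{\alpha^3+8\alpha\beta}{24},\qquad
a_5=\frac{\alpha^4+22\alpha^2\beta+16\beta^2}{120}.
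\]
By induction, $a_j$ is a combination of the monomials
$\alpha^{j-1-2r}\beta^r$ with $0\le 2r\le j-1$, and each of them has a
positive coefficient. Define
\begin{equation}\label{E:Gamma}
\Gamma_{\ud}(\alpha,\beta)
=\sum_{\un}MV(\un)\,\ud^{\,\un}\prod_{i=1}^k a_{n_i}(\alpha,\beta)
=\sum_{0\le 2r\le m}\gamma_r\,\alpha^{m-2r}\beta^r .
\end{equation}
The mixed volumes are positive because the $\Delta_i$ have dimension $n$.
The term $\un=(m+1,1,\dots,1)$ then shows that every $\gamma_r$ is positive.

Let $Y_{alg}\subset(\C^*)^n$ be a generic complete intersection with Newton
polytopes $d_1\Delta_1,\dots,d_k\Delta_k$. Its $E$-polynomial~\cite{DK} is
$E(u,v)=\sum e^{p,q}u^pv^q$, where
$e^{p,q}=\sum_i(-1)^ih^{p,q}(H^i_c(Y_{alg}))$. Put
\[
h_p=(-1)^m\sum_q e^{p,q},\qquad \tilde\sigma=E(-1,1).
\]
Thus $\tilde\sigma$ is the mixed signature of~\cite{BB}. Suppose that all
the $\Delta_i$ are equal to the standard simplex. Then additivity of the
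$E$-polynomial and the Lefschetz theorem show that $h_p$ differs by
$O(\rho)$ from the Hodge number $h^{p,m-p}$ of a nonsingular projective
complete intersection of multidegree $\ud$.

\begin{prop}\label{P:Hodge}
We have $\sum_p h_pt^p=\Gamma_{\ud}(1+t,t)+O(\rho)$. In particular
$|\tilde\sigma|=\Gamma_{\ud}(0,1)+O(\rho)$.
\end{prop}

\begin{proof}
Fix a nonsingular projective toric variety $X$ whose fan refines the normal
fan of $\Delta$. Let $D$ be its toric boundary, let $D_i$ be the divisor
class given by $\Delta_i$, and let $L_i=\mathcal O(d_iD_i)$. By Bertini's
theorem the closure $Z$ of $Y_{alg}$ in $X$ is nonsingular and transversal
to all the orbits. The Hodge filtration on cohomology with compact supports
gives
\[
\sum_q e^{p,q}=(-1)^p\chi\big(Z,\Omega^p_Z(\log D)(-D)\big).
\]
The bundle $\Omega^1_X(\log D)$ is trivial of rank $n$, and
$\Omega^1_Z(\log D)$ is the quotient of its restriction by
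$\bigoplus_i L_i^{-1}$. The Riemann--Roch theorem~\cite{Hi} yields
\[
E(t,1)=\int_X \operatorname{td}(X)\,e^{-D}\,(1-t)^n
\prod_{i=1}^k\frac{1-e^{-d_iD_i}}{1-te^{-d_iD_i}} .
\]
Each coefficient of this series in $t$ is a polynomial in $\ud$ of degree at
most $n$, divisible by $d_1\cdots d_k$. We may therefore replace
$\operatorname{td}(X)e^{-D}$ by $1$, with an error $O(\rho)$. Only terms of
degree $n$ in the $D_i$ then contribute, so the factor $(t-1)^n$ can be
moved inside the exponentials. Since $m=n-k$, this gives
\[
(-1)^mE(t,1)=\int_X\prod_{i=1}^kA_0(d_iD_i)+O(\rho),
\qquad A_0(x)=\frac{e^{(1-t)x}-1}{1-te^{(1-t)x}} .
\]
One checks that $A_0'=(1+A_0)(1+tA_0)$. Hence $A_0$ is the solution
of~\eqref{E:ode} for $\alpha=1+t$ and $\beta=t$. The first formula follows
because $D_1^{n_1}\cdots D_k^{n_k}=MV(\un)$. For the second, put $t=-1$ and
note that $|\Gamma_{\ud}(0,-1)|=\Gamma_{\ud}(0,1)$.
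\end{proof}

\section{Statement of the main result}\label{S:main}

Assume that $\Delta_1+\dots+\Delta_k$ has a primitive mixed subdivision,
that is, that $\Delta_1,\dots,\Delta_k$ are the Newton polytopes of some
nondegenerate tropical complete intersection. This holds for $k$ copies of
the standard simplex, so all projective complete intersections are covered.

\begin{thm}\label{T:main}
The following statements hold over any field, for $\R Y$ as well as for
$\overline{\R Y}$.
\begin{enumerate}
\item Every real nondegenerate tropical complete intersection with Newton
polytopes $d_1\Delta_1,\dots,d_k\Delta_k$ satisfies
\[
b_q(\R Y)\le h_q+O(\rho),\qquad q=0,\dots,m.
\]
\item For every $\ud$ there is a primitive mixed subdivision of
$\Delta(\ud)$ which carries, for every $\theta\in[0,1]$, sign distributions
such that
\[
P(\R Y;t)=\Gamma_{\ud}\big(\theta(1+t),t\big)+O(\rho)
=\sum_{r}\gamma_r\,\theta^{m-2r}\,t^r(1+t)^{m-2r}+O(\rho).
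\]
\item The average of $P(\R Y;t)$ over all sign distributions on this
subdivision is given by the same formula with $\theta=1/2$.
\end{enumerate}
\end{thm}

Parts (2) and (3) are proved for hypersurfaces in Section~\ref{S:hyper} and
in general in Section~\ref{S:ci}. Part (1) is proved in
Section~\ref{S:upper}. We first draw the consequences.

\begin{cor}\label{C:range}
Consider all real nondegenerate tropical complete intersections with Newton
polytopes $d_1\Delta_1,\dots,d_k\Delta_k$.
\begin{enumerate}
\item The set of their total Betti numbers is at Hausdorff distance
$O(\rho)$ from the interval with endpoints $|\tilde\sigma|$ and
$h_0+\dots+h_m$.
\item For $q\ne m/2$, the set of values of $b_q$ is at Hausdorff distance
$O(\rho)$ from the interval with endpoints $0$ and $h_q$.
\item One of them has $b_q=O(\rho)$ for all $q\neq m/2$ and, if $m$ is even,
$b_{m/2}=|\tilde\sigma|+O(\rho)$.
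\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem~8.1]{BB} we have $\sum_q(-1)^qb_q(\R Y)=\tilde\sigma$, so
the total Betti number is at least $|\tilde\sigma|$. The upper bounds are
Theorem~\ref{T:main}(1). The main term in Theorem~\ref{T:main}(2) is
continuous in $\theta$, and the error is uniform in $\theta$. At $\theta=1$
the main term is $\sum h_qt^q+O(\rho)$ by Proposition~\ref{P:Hodge}. At
$\theta=0$ it vanishes if $m$ is odd, and it equals $\gamma_{m/2}t^{m/2}$
with $\gamma_{m/2}=|\tilde\sigma|+O(\rho)$ if $m$ is even. The three
statements follow.
\end{proof}

\begin{cor}\label{C:relations}
Let $c_0,\dots,c_m$ be real numbers. Suppose that the values of
$\sum_q c_qb_q$ on any two real nondegenerate tropical complete
intersections with Newton polytopes $d\Delta_1,\dots,d\Delta_k$ differ by
$o(d^n)$ as $d\to\infty$. Then $\sum_q c_qb_q$ is a linear combination of
the Euler characteristic and of the differences $b_q-b_{m-q}$.
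\end{cor}

\begin{proof}
Consider the linear form $c:\sum b_qt^q\mapsto\sum c_qb_q$ on the space of
polynomials with $b_q=b_{m-q}$. The polynomials $t^r(1+t)^{m-2r}$ with
$0\le2r\le m$ are a basis of this space. When all the $d_i$ equal $d$, each
$\gamma_r$ is a positive constant times $d^n$. By Theorem~\ref{T:main}(2),
the expression
\[
\sum_r d^{-n}\gamma_r\,\theta^{m-2r}\,c\big(t^r(1+t)^{m-2r}\big)
\]
does not depend on $\theta$. Hence $c$ vanishes on the basis elements with
$2r<m$. These span the kernel of the evaluation at $t=-1$.
\end{proof}

\begin{example}
For hypersurfaces of degree $d$ in $\R P^n$ the main term is
$a_n(\theta(1+t),t)\,d^n$. For $\alpha=0$ and $\beta=1$ we have
$A(x)=\tan x$. So the smallest total Betti number of a primitively
patchworked hypersurface is $d^n$ times the coefficient of $x^n$ in
$\tan x$, up to $O(d^{n-1})$. In $\R P^5$, the normalized Betti numbers
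$120\,b_q/d^5$ tend to
\[
(1,26,66,26,1),\qquad \tfrac1{16}(1,92,438,92,1),\qquad (0,0,16,0,0)
\]
for $\theta=1$, $\theta=1/2$ and $\theta=0$ respectively.
\end{example}

\section{A triangulation of the simplex}\label{S:triang}

In this section and the next one, $n\ge0$ is arbitrary, and the constants in
$O$ depend only on $n$. Let
\[
S_n(d)=\{x\in\R_{\ge0}^{n+1}\mid x_0+\dots+x_n=d\},
\]
and let $e_0,\dots,e_n$ be the standard basis. We define a triangulation
$\calT_n(d)$ of $S_n(d)$ by induction on $n$, starting from the point
$S_0(d)$.

For $0\le j\le d$, the \emph{slice of degree $j$} is the set
$S_n(d)\cap\{x_n=d-j\}$. We identify it with $S_{n-1}(j)$ and, for $j\ge1$,
triangulate it by $\calT_{n-1}(j)$. The layer between the slices of degrees
$0$ and $1$ is a primitive simplex. Any other layer lies between a slice
$Q^{ev}$ of even degree and a slice $Q^{odd}$ of odd degree. Cut it into the
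$n$ joins
\begin{equation}\label{E:stair}
Q^{ev}_{[0,i]}*Q^{odd}_{[i,n-1]},\qquad i=0,\dots,n-1,
\end{equation}
where $Q_{[a,b]}$ is the face of $Q$ on which the coordinates
$x_0,\dots,x_{a-1}$ and $x_{b+1},\dots,x_{n-1}$ vanish. Triangulate each of
these joins by the join of the triangulations of its two factors.

We say that $Q*Q'$ is a \emph{lattice join} if $M(Q*Q')$ is the direct sum
of $M(Q)$, of $M(Q')$, and of the group generated by a vector from a lattice
point of $Q$ to a lattice point of $Q'$.

\begin{lemma}\label{L:triang}
The polytopes~\eqref{E:stair} are lattice joins, and $\calT_n(d)$ is a
convex primitive triangulation. Its restriction to any face of dimension $l$
is $\calT_l(d)$, the coordinates of the face being taken in their natural
order.
\end{lemma}

\begin{proof}
The lattices of the two factors of~\eqref{E:stair} are generated by the
vectors $e_a-e_{a-1}$ with $1\le a\le i$ and with $i<a\le n-1$ respectively.
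The coordinate $x_n$ differs by $1$ on the two factors. So we have a lattice
join, and primitivity follows by induction.

By induction, choose a function $\nu'$ on the lattice points of $S_n(d)$
which induces the given triangulation on each slice. On the lattice points
of the slice of degree $j$ put
\[
\nu(x)=x_n^2+\eta\,(-1)^j\sum_{a=0}^{n-1}a\,x_a+\eta^2\nu'(x),
\]
with $\eta>0$ small. The first term cuts $S_n(d)$ into layers. The second
term is linear on each slice and its coefficients are strictly monotone in
$a$. It therefore cuts each layer, which is combinatorially a prism, into
the staircase~\eqref{E:stair}. The third term triangulates each join as
required. This proves convexity.

The restriction to the facet $x_n=0$ is $\calT_{n-1}(d)$ by definition. On a
facet $x_a=0$ with $a<n$, layers restrict to layers and staircases restrict
to staircases, while the triangulations of the slices restrict correctly by
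induction. The statement for faces of higher codimension follows.
\end{proof}

Given $\theta\in[0,1]$, put
$\tau_j=\lfloor\theta j\rfloor-\lfloor\theta(j-1)\rfloor\in\{0,1\}$. Define
signs $s(1),s(2),\dots$ by $s(1)=s(2)=1$ and, for $j\ge2$,
\begin{equation}\label{E:s}
s(j+1)=s(j-1)\ \text{ if }\tau_j=1,\qquad
s(j+1)=-s(j-1)\ \text{ if }\tau_j=0.
\end{equation}
Our sign distribution on the lattice points of $S_n(d)$ is
\begin{equation}\label{E:delta}
\delta_\theta(x)=s(\text{first nonzero coordinate of }x).
\end{equation}
Its restrictions to the faces, and to the slices of positive degree, are
given by the same formula.

\section{Betti numbers of a real nonsingular tropical hypersurface}
\label{S:hyper}

Let $Q$ be a lattice polytope with a primitive triangulation and a sign
distribution $\delta$. An \emph{affine character} of $Q$ is a function
$x\mapsto\pm\epsilon(x-x^0)$ on its lattice points, where $x^0$ is one of
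these points and $\epsilon$ is a character of $M(Q)$ with values in
$\{\pm1\}$. For an affine character $\chi$, let $K_\chi$ be the subcomplex
spanned by the vertices at which $\delta\chi=1$. Set
\[
p(Q)=\sum_\chi\sum_{q\ge-1}\dim\widetilde H_q(K_\chi)\,t^q,
\]
with the usual convention that $\widetilde H_{-1}(\emptyset)$ has
dimension~$1$. The pair $\pm\chi$ determines a character $\epsilon$. The
patchworked hypersurface $H_\epsilon(Q)$ is the zero set of the
piecewise-linear function $f$ which extends $\delta\chi$.

\begin{lemma}\label{L:p}
We have $\sum_\epsilon P(H_\epsilon(Q);t)=p(Q)+O(1)$, with a constant
depending only on $\dim Q$.
\end{lemma}

\begin{proof}
The sets $\{f\ge0\}$ and $\{f\le0\}$ retract by deformation onto $K_\chi$
and $K_{-\chi}$. Their union is contractible and their intersection is
$H_\epsilon(Q)$. By the Mayer--Vietoris sequence,
$\widetilde H_q(H_\epsilon(Q))\simeq
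\widetilde H_q(K_\chi)\oplus\widetilde H_q(K_{-\chi})$.
\end{proof}

\begin{lemma}\label{L:join}
If a lattice join $Q*Q'$ carries the join of the triangulations of its
factors, then $p(Q*Q')=t\,p(Q)\,p(Q')$.
\end{lemma}

\begin{proof}
The affine characters of $Q*Q'$ are the pairs $(\chi,\chi')$ of affine
characters of the factors, and $K_{(\chi,\chi')}=K_\chi*K_{\chi'}$. Apply
the K\"unneth formula for joins.
\end{proof}

\begin{lemma}\label{L:bipyramid}
Let $B$ be the union of two lattice joins $Q*w$ and $Q*w'$, where the points
$w$ and $w'$ lie on opposite sides of $Q$ in a lattice of rank $\dim Q+1$
and are congruent modulo $2$. Triangulate $B$ by cones, and define $p(B)$ as
above. Then
\[
p(B)=
\begin{cases}
(1+t)\,p(Q)&\text{if }\delta(w)=\delta(w'),\\
0&\text{if }\delta(w)\ne\delta(w').
\end{cases}
\]
\end{lemma}

\begin{proof}
Every affine character takes the same value at $w$ and $w'$. If
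$\delta(w)\ne\delta(w')$, then every $K_\chi$ contains exactly one of these
points, and so it is a cone. Suppose that $\delta(w)=\delta(w')$. Each
affine character $\chi$ of $Q$ has two extensions to $B$, which take
opposite values at $w$. One of them gives the complex $K_\chi$ and the other
gives its suspension.
\end{proof}

\begin{prop}\label{P:hyper}
Let $n\ge1$. For the triangulation $\calT_n(d)$ and the signs
$\delta_\theta$,
\[
\sum_\epsilon P\big(H_\epsilon(S_n(d));t\big)
=a_n\big(\theta(1+t),t\big)\,d^n+O(d^{n-1}).
\]
The average of the left-hand side over all sign distributions satisfies the
same formula with $\theta=1/2$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:p} it suffices to prove the formula for
$p_n(d)=p(S_n(d))$. Let $n=1$. For any signs, each of the $d$ edges contains
a point of $H_\epsilon$ for exactly one of the two characters $\epsilon$.
Hence $p_1(d)=d+O(1)$.

Let $n\ge2$. Among the joins~\eqref{E:stair}, those with $i=n-1$ and $i=0$
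are cones over the even slice and over the odd slice. For $2\le j\le d-1$,
let $B_j$ be the union of the two cones over the slice of degree $j$. Their
apexes are
\[
(j-1)e_c+(d-j+1)e_n\qquad\text{and}\qquad (j+1)e_c+(d-j-1)e_n,
\]
where $c=n-1$ if $j$ is even and $c=0$ if $j$ is odd. These points differ by
$2(e_c-e_n)$, and by~\eqref{E:delta} their signs are $s(j-1)$ and $s(j+1)$.
Lemma~\ref{L:bipyramid} and~\eqref{E:s} give
\[
p(B_j)=\tau_j\,(1+t)\,p_{n-1}(j).
\]
Now consider the layer between the slices of degrees $j-1$ and $j$, where
$2\le j\le d$. Let $j'$ be the even one and $j''$ the odd one of these two
numbers. By Lemmas~\ref{L:triang} and~\ref{L:join}, the value of $p$ on the
join~\eqref{E:stair} with $1\le i\le n-2$ is
$t\,p_i(j')\,p_{n-1-i}(j'')$.

These joins and the $B_j$ form $O(d)$ pieces with disjoint interiors. Each
of them has $O(d^{n-2})$ simplices in its boundary. The rest of $S_n(d)$
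consists of the cones over the slices of degrees $1$ and $d$, and contains
$O(d^{n-1})$ simplices. Apply Lemma~\ref{L:additive} to each of the
$2^{n+1}$ complexes $K_\chi$. Passing to reduced homology costs $O(1)$ for
each piece, so we obtain
\begin{equation}\label{E:recp}
p_n(d)=(1+t)\sum_{j=2}^{d-1}\tau_j\,p_{n-1}(j)
+t\sum_{j=2}^{d}\sum_{i=1}^{n-2}p_i(j')\,p_{n-1-i}(j'')+O(d^{n-1}).
\end{equation}
Since $\tau_1+\dots+\tau_j=\theta j+O(1)$, summation by parts gives
\[
\sum_{j\le d}\tau_j\,j^{n-1}=\frac{\theta}{n}\,d^n+O(d^{n-1}).
\]
Insert the induction hypothesis into~\eqref{E:recp}. The result is
\[
p_n(d)=\frac{d^n}{n}\Big(\theta(1+t)\,a_{n-1}
+t\sum_{i=1}^{n-2}a_i\,a_{n-1-i}\Big)+O(d^{n-1}),
\]
which is $a_nd^n+O(d^{n-1})$ by~\eqref{E:rec}.

Finally, choose the signs independently and uniformly at random. The error
term in the decomposition above does not depend on the signs. The signs of
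the two apexes of $B_j$ agree with probability $1/2$, independently of the
signs on the slice of degree $j$. The two factors of a join~\eqref{E:stair}
are disjoint, so their signs are independent. Hence the expectations of the
$p_n(d)$ satisfy~\eqref{E:recp} with $\tau_j$ replaced by $1/2$, and the
same induction applies.
\end{proof}

\section{From hypersurfaces to complete intersections}\label{S:ci}

\begin{proof}[Proof of Theorem~\ref{T:main}, parts (2) and (3)]
Fix a primitive mixed subdivision of $\Delta$, induced by convex
piecewise-linear functions $\nu_i:\Delta_i\to\R$. The functions
$d_i\nu_i(x/d_i)$ induce a mixed subdivision of $\Delta(\ud)$ with cells
$d_1\sigma_1+\dots+d_k\sigma_k$. We call them the \emph{coarse cells}.

Order the $N_i+1$ vertices of the triangulation of $\Delta_i$. Barycentric
coordinates multiplied by $d_i$ identify $d_i\Delta_i$ with a union of faces
of $S_{N_i}(d_i)$. On each simplex $d_i\sigma_i$ this identification is an
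isomorphism of lattice polytopes, since $\sigma_i$ is primitive. Restrict to
$d_i\Delta_i$ the triangulation $\calT_{N_i}(d_i)$, a function $\nu_i'$ on
lattice points which induces it, and the signs $\delta_\theta$. By
Lemma~\ref{L:triang}, every simplex $d_i\sigma_i$ of dimension $l$ now
carries the triangulation $\calT_l(d_i)$ and the signs~\eqref{E:delta}.

For small $\eta>0$, the functions $d_i\nu_i(x/d_i)+\eta\,\nu_i'(x)$ induce a
convex mixed subdivision which refines the coarse one. By~\eqref{E:direct},
a coarse $n$-cell is the product of the lattice polytopes $d_i\sigma_i$, and
it is subdivided by the product of their triangulations. So the new mixed
subdivision is primitive. It does not depend on $\theta$.

Let $\sigma$ be a coarse $n$-cell of type $\un$. If it is not full, then it
meets none of the $Y_\epsilon$. Suppose that it is full.
By~\eqref{E:direct}, a character $\epsilon$ of $\Z^n$ is the same as a
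collection of characters $\epsilon_i$ of the lattices $M(\sigma_i)$.
By~\eqref{E:Yeps}, the set $Y_\epsilon\cap\sigma$ is the product of the
hypersurfaces $H_{\epsilon_i}(d_i\sigma_i)$. The K\"unneth formula and
Proposition~\ref{P:hyper} give
\[
\sum_\epsilon P(Y_\epsilon\cap\sigma;t)
=\prod_{i=1}^k\Big(a_{n_i}d_i^{n_i}+O(d_i^{n_i-1})\Big)
=\ud^{\,\un}\prod_{i=1}^k a_{n_i}+O(\rho),
\]
where $a_j=a_j(\theta(1+t),t)$.

The boundary of $\sigma$ contains $O(\ud^{\,\un}/\min_i d_i)=O(\rho)$ cells
of the refined subdivision, and there are $MV(\un)$ coarse cells of type
$\un$. By Lemma~\ref{L:additive} and~\eqref{E:Gamma},
\[
\sum_\epsilon P(Y_\epsilon;t)=\Gamma_{\ud}\big(\theta(1+t),t\big)+O(\rho).
\]
Part (2) follows from Lemma~\ref{L:boundary}. For part (3), note that the
$k$ factors of $Y_\epsilon\cap\sigma$ depend on $k$ different sign
distributions. The average of the product above is therefore the product of
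the averages, and the second statement of Proposition~\ref{P:hyper} applies.
\end{proof}

\section{The upper bound}\label{S:upper}

Consider now an arbitrary primitive mixed subdivision of $\Delta(\ud)$, with
arbitrary signs. Fix a vector $v\in\R^n$ whose coordinates are linearly
independent over $\mathbb Q$. For a lattice polytope $Q$ put
\[
Q^v=\{x\in Q\mid x+\lambda v\in Q\ \text{ for all small }\lambda>0\}.
\]
If $\dim Q<n$ this set is empty. Otherwise it is obtained by removing some
facets from $Q$. The sets $\sigma^v$, for the $n$-cells $\sigma$, form a
partition of $\Delta(\ud)^v$.

Let $\sigma=\sigma_1+\dots+\sigma_k$ be an $n$-cell of type
$(n_1,\dots,n_k)$. The barycentric coordinates of the summands are affine
functions on $\sigma$. Let $R_i$ be the set of vertices of $\sigma_i$ whose
barycentric coordinate decreases in the direction $v$, and let $r_i=|R_i|$.
Then $\sigma^v$ is the product of the half-open simplices
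$\sigma_i'\subset\sigma_i$ on which the coordinates indexed by $R_i$ are
positive. If $n_i=0$ then $r_i=0$, and otherwise $1\le r_i\le n_i$. Let
$N_q$ be the number of full $n$-cells with $\sum_i(r_i-1)=q$.

\begin{lemma}\label{L:cells}
We have $\sum_\epsilon b_q\big(Y_\epsilon\cap\Delta(\ud)^v\big)\le N_q$.
\end{lemma}

\begin{proof}
The subdivision is induced by a convex function $\max_\sigma l_\sigma$,
where the affine function $l_\sigma$ attains the maximum exactly on
$\sigma$. If a point of $\sigma^v$ lies in another $n$-cell $\sigma^*$, then
$l_\sigma$ has a larger derivative than $l_{\sigma^*}$ in the direction $v$.
Order the $n$-cells by decreasing value of this derivative. Then the union
of the first $j$ sets $\sigma^v$ is closed in $\Delta(\ud)^v$ for every $j$.
By the long exact sequences of Borel--Moore homology,
\[
b_q\big(Y_\epsilon\cap\Delta(\ud)^v\big)
\le\sum_\sigma b_q(Y_\epsilon\cap\sigma^v).
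\]

Only full cells contribute, and $Y_\epsilon\cap\sigma^v$ is the product of
the sets $H_\epsilon(\sigma_i)\cap\sigma_i'$. Let $\sigma_i^+$ and
$\sigma_i^-$ be the faces of $\sigma_i$ spanned by the vertices where
$\delta_i\epsilon$ is positive and negative. Taking midpoints identifies
$\sigma_i^+\times\sigma_i^-$ with $H_\epsilon(\sigma_i)$. The subset of a
simplex on which some barycentric coordinates are positive has zero
Borel--Moore homology, unless the condition is imposed on all of them or on
none. Since $R_i$ is a nonempty proper set of vertices, the homology of
$H_\epsilon(\sigma_i)\cap\sigma_i'$ vanishes unless $R_i$ is the vertex set
of $\sigma_i^+$ or of $\sigma_i^-$. In that case the space is the product of
$\R^{r_i-1}$ and a closed simplex, so its homology has dimension one and
lies in degree $r_i-1$.

As $\sigma_i$ is primitive, this case occurs for exactly one character of
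$M(\sigma_i)$. By~\eqref{E:direct} and the K\"unneth formula,
$\sum_\epsilon P(Y_\epsilon\cap\sigma^v;t)=t^{\sum_i(r_i-1)}$ for every full
$n$-cell.
\end{proof}

\begin{lemma}\label{L:invariant}
The numbers $N_q$ do not depend on the primitive mixed subdivision of
$\Delta(\ud)$.
\end{lemma}

\begin{proof}
For $\lambda\in\Z_{\ge0}^k$, let $c(\lambda)$ be the number of lattice
points in $(\lambda_1d_1\Delta_1+\dots+\lambda_kd_k\Delta_k)^v$. This set is
partitioned by the sets $(\lambda_1\sigma_1+\dots+\lambda_k\sigma_k)^v$. The
generating series of the numbers of lattice points in the dilations of the
half-open primitive simplex $\sigma_i'$ is $z^{r_i}/(1-z)^{n_i+1}$.
Using~\eqref{E:direct}, we get
\[
\prod_{i=1}^k(1-z_i)\cdot\sum_\lambda c(\lambda)\,z^\lambda
=\sum_\sigma\prod_{i=1}^k\frac{z_i^{r_i}}{(1-z_i)^{n_i}} .
\]
The left-hand side does not depend on the subdivision. On the right, the
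term of a full cell is divisible by $z_1\cdots z_k$, and the term of any
other cell omits one of the variables. Keep only the monomials divisible by
$z_1\cdots z_k$, and then put $z_1=\dots=z_k=z$. What remains is
$z^k(1-z)^{-n}\sum_qN_qz^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, part (1)]
Lemmas~\ref{L:boundary} and~\ref{L:cells} give
$b_q(\R Y)\le N_q+O(\rho)$. By Lemma~\ref{L:invariant} the same inequality,
with the same numbers $N_q$, holds for the complete intersection of part (2)
with $\theta=1$. Together with Proposition~\ref{P:Hodge}, this gives
$h_q\le N_q+O(\rho)$ for every $q$.

For $\alpha=2$ and $\beta=1$ we have $A(x)=x/(1-x)$, so that every $a_j$ is
equal to $1$. Hence
\[
\sum_qN_q=\sum_{\un}MV(\un)\,\ud^{\,\un}=\Gamma_{\ud}(2,1)
=\sum_qh_q+O(\rho).
\]
It follows that $N_q=h_q+O(\rho)$ for every $q$, which completes the proof.
\end{proof}

\end{document}
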